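\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm, amsmath, enumerate, geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\title{The number of homotopy classes of tight contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
V.~Colin, E.~Giroux and K.~Honda proved that only finitely many homotopy classes of plane fields on a closed oriented 3-manifold contain a tight contact structure. We determine how fast the number of these classes can grow. It is at most $C^t$ for a manifold triangulated with $t$ tetrahedra, where $C$ is a universal constant. Exponential growth does occur, even among integral homology spheres, where the classes are distinguished only by their Gompf invariants.
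\end{abstract}

\section*{Introduction}

\renewcommand{\thetheorem}{\arabic{theorem}}

\subsection*{Context}

Every homotopy class of plane fields on a closed oriented 3-manifold contains an overtwisted contact structure \cite{El89}. Tight structures are much scarcer. In \cite{El92}, Y.~Eliashberg showed that they realize finitely many Euler classes. This does not control their homotopy classes, because infinitely many homotopy classes can share a torsion Euler class while having different Gompf invariants \cite{Go}. Finiteness of the set of homotopy classes was proved by P.~Kronheimer and T.~Mrowka for semi-fillable structures \cite{KM}, by D.~Gabai for foliations without Reeb components \cite{Ga}, and by V.~Colin, E.~Giroux and K.~Honda for all tight structures \cite{CGH}.

The last theorem leaves open how many such classes a given manifold can have. Floer theory gives a partial answer. The Heegaard Floer contact class lies in the grading defined by the plane field \cite{OS,HR}. On a rational homology sphere, the homotopy classes of structures with nonzero contact class are therefore no more numerous than the generators of a Floer complex. However, the contact class of a tight structure may vanish, even without Giroux torsion \cite{Ma}. We know of no published bound that applies to all tight structures. In this article, we prove an exponential bound and show that its order of growth is optimal.

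The outline of our proof comes from \cite{CGH}. One makes the edges of a triangulation Legendrian with as little twisting as possible, one shows that a few fibered prisms carry nearly all the dividing curves, and one uses the fact that even amounts of twisting do not affect the homotopy class. Two points are treated differently here. We derive the prisms from a combinatorial lemma about curves in the 2-sphere, which gives uniform bounds. We also compare two contact structures directly as vector fields, without requiring that one be obtained from the other by adding Lutz twists. Hence we never have to count minimal systems of twisting numbers.

\subsection*{Conventions}

Three-manifolds are oriented, and closed ones are connected. Plane fields are cooriented and contact structures are positive. A \textit{combing} is a continuous nowhere zero vector field. It \textit{represents} a plane field $\xi$ if it is homotopic to a combing positively transverse to $\xi$. Two plane fields are homotopic exactly when the combings that represent them are.

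A \textit{triangulation} is a gluing of tetrahedra along their faces, not necessarily simplicial. A quantity is \textit{bounded} if it is at most a universal constant, which depends neither on the manifold, nor on the triangulation, nor on the contact structure.

\subsection*{Setting and statements}

For a closed 3-manifold $M$, let $h(M)$ be the number of homotopy classes of plane fields on $M$ that contain a tight contact structure. Our main result is the following.

\begin{theorem}\label{thm_main}
There is a universal constant $C$ such that every closed 3-manifold $M$ that has a triangulation with $t$ tetrahedra satisfies
$$h(M)\leqslant C^t.$$
\end{theorem}

No assumption is made on $M$. In particular, $M$ may be reducible or toroidal, and it may carry infinitely many isotopy classes of tight structures.

\begin{example}
The lens space $L(3,1)$ has two Stein fillable structures with different Euler classes. The connected sum of $n$ copies of $L(3,1)$ has a triangulation with $O(n)$ tetrahedra, and it carries tight structures with $2^n$ different Euler classes.
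\end{example}

So the bound has the right order of growth. This remains true when the Euler class gives no information.

\begin{theorem}\label{thm_lower}
For every $n\geqslant1$, there is an integral homology sphere $M_n$, triangulated with $O(n)$ tetrahedra, that carries Stein fillable contact structures with Gompf invariants $8k-4n-2$ for all integers $0\leqslant k<2^n$. In particular, $h(M_n)\geqslant 2^n$.
\end{theorem}

Thus the maximum of $\log h(M)$ over the manifolds with at most $t$ tetrahedra lies between two positive multiples of $t$ for large $t$, and the same holds for the maximum over integral homology spheres. Theorem~\ref{thm_main} also has the following consequences.

\begin{corollary}\label{cor_fol}
If a closed 3-manifold has a triangulation with $t$ tetrahedra, then its smooth cooriented foliations without Reeb components realize at most $C^t+2$ homotopy classes of plane fields.
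\end{corollary}

\begin{corollary}\label{cor_hyp}
For every $\varepsilon>0$, there is a constant $C_\varepsilon$ such that $h(M)\leqslant C_\varepsilon^{\mathrm{vol}(M)}$ for every closed hyperbolic 3-manifold $M$ with injectivity radius at least $\varepsilon$.
\end{corollary}

These statements count homotopy classes. We make no claim about the number of isotopy classes within a homotopy class.

Section~1 contains the tools on combings, convex surfaces and prisms. In Section~2, we put a tight contact structure in minimal position and describe its dividing curves. In Section~3, we show that a bounded amount of data per tetrahedron determines its homotopy class, and we prove Theorem~\ref{thm_main} and its corollaries. Theorem~\ref{thm_lower} is proved in Section~4.

\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}

\section{A closer look at ...}

\subsection{Combings}

Let $M$ be a closed Riemannian 3-manifold. The scalar and cross products make $\mathbb R\oplus TM$ a bundle of quaternion algebras. Its unit sphere bundle is a double cover of the bundle of rotations of $TM$, a quaternion $q$ acting by $v\mapsto qvq^{-1}$.

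\begin{lemma}\label{lem_quat}
Let $Y$ be a continuous line field on a closed subset $U$ of $M$. Let $X$ and $X'$ be combings of $M$ that are nowhere tangent to $Y$ and that coincide on the closure of $M\setminus U$. On $U$, let $r$ be the rotation about $Y$ that sends the component of $X$ orthogonal to $Y$ to a positive multiple of that of $X'$. Extend $r$ by the identity outside $U$. If $r$ lifts to a continuous field $q$ of unit quaternions, then $X$ and $X'$ are homotopic.
\end{lemma}

\begin{proof}
The vectors $rX$ and $X'$ never point in opposite directions, so $rX$ is homotopic to $X'$. On $U$, the quaternion $q$ lies in $\mathbb R\oplus Y$, and $X$ does not. Outside $U$, we have $q=\pm1$. Hence $q_s=(1-s)q+sX$ vanishes nowhere for $s\in[0,1]$. The combings $q_sXq_s^{-1}$ form a homotopy from $rX$ to $X$.
\end{proof}

\subsection{Convex surfaces}

We use the basic theory of convex surfaces \cite{Gi}, \cite[Section 3]{Ho00}, namely flexibility, Legendrian realization, edge rounding and bypass attachment. The dividing set $\Gamma$ of a convex surface $S$ separates regions $R_+$ and $R_-$. It is oriented as $\partial R_+$, which makes it positively transverse to the contact structure. In a tight manifold, the dividing set of a convex sphere is connected and that of a convex disc has no closed component.

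An \textit{attaching arc} is an arc of $S$ that starts and ends on $\Gamma$ and crosses $\Gamma$ once in between. In a disc around it, $\Gamma$ consists of three parallel arcs $a_1b_1$, $a_2b_2$, $a_3b_3$, with the $a_i$ on the left and the $b_i$ on the right. Attaching a bypass replaces them by one of the two patterns
\begin{equation}\label{eq_moves}
\{a_1a_2,\ b_2b_3,\ a_3b_1\},\qquad \{b_1b_2,\ a_2a_3,\ a_1b_3\},
\end{equation}
according to the side of $S$ on which the bypass lies. If $S$ is the boundary of a manifold, we call these modifications the \textit{inner} and the \textit{outer move}, whether or not a bypass exists.

We will use Honda's right-to-life principle \cite{Ho02} in the following form. In a tight ball with convex boundary, if the inner move along a Legendrian attaching arc leaves the dividing set connected, then the ball contains a bypass along that arc.

\begin{lemma}\label{lem_order}
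Let $\Gamma$ be a simple closed curve in the boundary of a ball, and let $\ell$ be an embedded arc that crosses $\Gamma$ at the successive points $s_1,\dots,s_m$. Assume that the inner move along $[s_i,s_{i+2}]\subset\ell$ disconnects $\Gamma$ for every $i\leqslant m-2$. Then, up to reversal, $\Gamma$ visits these points in the cyclic order
$$s_1,\ s_3,\ s_5,\ \dots,\ s_6,\ s_4,\ s_2.$$
In particular, two of these points that are consecutive along $\Gamma$ have indices differing by $2$, except for the pairs $\{s_1,s_2\}$ and $\{s_{m-1},s_m\}$.
\end{lemma}

\begin{proof}
Orient $\Gamma$ and consider a disc around $[s_i,s_{i+2}]$. Since $\Gamma$ is connected, the three arcs of $\Gamma$ outside this disc join the six endpoints according to one of the two patterns \eqref{eq_moves}. A move disconnects $\Gamma$ exactly when it uses this same pattern. So the outside pattern is that of the inner move, for every $i$.

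The outside pattern and the direction in which $\Gamma$ crosses $\ell$ at $s_i$ determine the cyclic order of $(s_i,s_{i+1},s_{i+2})$ on $\Gamma$. Reversing the direction reverses this order. As the direction alternates with $i$, so does the cyclic order. By induction on $i\geqslant2$, the point $s_{i+2}$ lies in the arc of $\Gamma$ between $s_i$ and $s_{i+1}$ that contains none of $s_1,\dots,s_{i-1}$. This gives the stated order.
\end{proof}

\begin{definition}
A vector field along a cooriented surface $S$ \textit{fits} a dividing set $\Gamma$ if it is positively transverse to $S$ on $R_+$, negatively transverse on $R_-$, and, along $\Gamma$, tangent to $S$ but never a nonpositive multiple of the oriented tangent of $\Gamma$.
\end{definition}

The set of fitting fields is star-shaped about any fitting field that is positively tangent to $\Gamma$ along $\Gamma$. Hence it is contractible. If $S$ is convex for $\xi$ with dividing set $\Gamma$, the fitting fields that are positively transverse to $\xi$ form a nonempty convex set.

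Call $(P,\Gamma)$ a \textit{product} if $P$ is obtained by rounding $R\times[-1,1]$, for a compact connected surface $R$ with boundary, and $\Gamma=\partial R\times\{0\}$. A ball with a connected dividing set is a product. On a product, the tight structures with convex boundary divided by $\Gamma$ form a path-connected set, and one of them is positively transverse to the field tangent to the $[-1,1]$ factor. This follows from Eliashberg's uniqueness theorem for the ball \cite{El92}, flexibility and disc decomposition; see \cite{To}.

\begin{definition}
A combing of a product $(P,\Gamma)$ is \textit{standard} if it is homotopic, through combings that fit $\Gamma$ along $\partial P$, to a combing positively transverse to a tight structure with convex boundary divided by $\Gamma$.
\end{definition}

The field tangent to the $[-1,1]$ factor is standard, and orientation-preserving diffeomorphisms send standard combings to standard combings. By the facts above, any two standard combings are homotopic through fitting combings. Since fitting boundary values form a contractible set, \textit{two standard combings that agree on $\partial P$ are homotopic relative to $\partial P$}.

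\subsection{Prisms}

A \textit{prism} in a 3-manifold $P$ is an embedded $D\times[0,1]$, where $D$ is a disc, that meets $\partial P$ along its \textit{side} $A=\partial D\times[0,1]$. The segments $\{p\}\times[0,1]$ are \textit{vertical} and the discs $D\times\{z\}$ are \textit{horizontal}. A dividing set $\Gamma$ meets $A$ in a \textit{double spiral} if $\Gamma\cap A$ consists of two arcs that join the two components of $\partial A$, are transverse to $\partial A$ and to the vertical segments, and turn around $A$ in the same direction.

For a function $\varphi(z)$ with positive derivative, set
$$\alpha_\varphi=\cos\varphi\,dx-\sin\varphi\,dy,\qquad n_\varphi=(\cos\varphi,-\sin\varphi,0).$$
The form $\alpha_\varphi$ is a positive contact form, its kernel contains $\partial_z$, and $\alpha_\varphi(n_\varphi)=1$. On the side of the round cylinder $D^2\times[0,1]$, the dividing set is the double spiral along which $n_\varphi$ is tangent to the side. A double spiral is \textit{positive} if it has the same handedness as this one, $A$ being oriented as a part of $\partial P$.

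A vector field along $A$ is \textit{forward} if it fits $\Gamma$ and if, along $\Gamma$, it lies strictly on the same side of the vertical line as the oriented tangent of $\Gamma$. Forward fields are nowhere vertical and form a convex set.

\begin{lemma}\label{lem_spiral}
Let $\Gamma\cap A$ be a double spiral.
\begin{enumerate}[(i)]
\item Some diffeomorphism of the prism, which preserves each vertical segment and is the identity near the two end discs, makes $\Gamma$ transverse to the horizontal circles.
\item If the spiral is positive and transverse to the horizontal circles, then a fitting field that is horizontal along $\Gamma$ and points there from $R_-$ to $R_+$ is forward.
\item Along a vertical attaching arc in $A$, one of the two moves undoes one full turn of the spiral. It is the outer move if and only if the spiral is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
The lifts of the two arcs to the universal cover of $A$ are disjoint graphs over intervals of $\mathbb R$. Replace them, equivariantly and without changing them near their endpoints, by disjoint strictly monotone graphs over the same intervals. The old and the new graphs meet each vertical segment in the same order. So they are related by a diffeomorphism of $A$ that preserves each vertical segment. Extend it over the prism by convex combination with the identity. This proves (i).

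It suffices to check (ii) in the round cylinder. There, $n_\varphi$ points from $R_-$ to $R_+$ along $\Gamma$. The form $\alpha_\varphi$ is positive on $n_\varphi$ and on the tangent of $\Gamma$, and it vanishes on the vertical line.

In (iii), the two ends of the attaching arc are joined by one turn of the spiral. Inserting the patterns \eqref{eq_moves} shows that one of them creates a closed curve and that the other shortens both arcs by one turn. For a positive spiral, the latter is the outer move: it destabilizes the Legendrian core of the cylinder, by the Twist Number Lemma of \cite{Ho00}. A reflection of $A$ exchanges the two handednesses and the two patterns, which gives the negative case.
\end{proof}

\begin{proposition}\label{prop_prism}
Let $P$ be a handlebody with disjoint prisms, with sides $A_j$. Let $\Gamma$ and $\Gamma'$ be dividing sets that meet each $A_j$ in positive double spirals. Assume that removing the prisms leaves balls on which $\Gamma$, completed by one arc in each end disc, is connected. Let $n$ and $n'$ be fields along $\partial P$ that fit $\Gamma$ and $\Gamma'$, respectively, and are forward on the $A_j$. Assume that $\Gamma=\Gamma'$ and $n=n'$ outside the $A_j$ and near their boundaries.

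Then $n$ and $n'$ extend to standard combings of $(P,\Gamma)$ and $(P,\Gamma')$ that are nowhere vertical in the prisms and that coincide on the closure of the complement of the prisms.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem_spiral}(i), we may choose the horizontal discs so that each of them meets $\Gamma$ in two points. The complementary balls are products, and gluing the prisms back shows that $(P,\Gamma)$ is a product $R\times[-1,1]$ in which each horizontal disc is the product of an arc of $R$ with $[-1,1]$. The field $Z$ tangent to the $[-1,1]$ factor is standard. It is horizontal in the prisms, and it is forward on their sides by Lemma~\ref{lem_spiral}(ii).

Let $g$ be a diffeomorphism given by Lemma~\ref{lem_spiral}(i) for $\Gamma'$. Both $\Gamma$ and $g(\Gamma')$ meet each horizontal circle transversely in two points, and they agree near the ends. So $g(\Gamma')=f(\Gamma)$ for a diffeomorphism $f$ of the prisms that preserves each horizontal disc and is the identity near the end discs. Extend $f$ and $g$ by the identity, and set $Z'=(g^{-1}f)_*Z$. This combing is standard for $\Gamma'$ and equals $Z$ outside the prisms and near their end discs. In the prisms, $f_*Z$ is horizontal and forward on the sides. Since $g$ preserves the vertical segments, $Z'$ is nowhere vertical and is forward on the sides.

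Choose fitting fields $n_0$ and $n_0'$ that are positively tangent to $\Gamma$ and $\Gamma'$ along these curves, and that agree outside the $A_j$ and near their boundaries. Along $\partial P$, move linearly from $Z$ to $n_0$, and then from $n_0$ to $n$. All the fields of this homotopy fit $\Gamma$ and are forward on the $A_j$. Insert the homotopy in a collar of $\partial P$ compatible with the product structures of the prisms. Do the same with $Z'$, $n_0'$ and $n'$. The resulting combings have the required properties.
\end{proof}

\section{From tight contact structures to stacks}

\subsection{Minimal positions}

Fix a closed 3-manifold $M$ and a triangulation with $t$ tetrahedra. Two barycentric subdivisions multiply $t$ by $576$, so we may assume that the triangulation is simplicial.

Let $H$ be a regular neighborhood of the 1-skeleton, made of a 0-handle for each vertex and a \textit{tube} $D^2\times[0,1]$ for each edge. The tubes are prisms of $H$. Set $\Sigma=\partial H$. Each triangle meets the complement of the interior of $H$ in a hexagon, which we call a \textit{face}. Three sides of a face are vertical segments of tubes, called its \textit{vertical sides}. The other three lie on 0-handles.

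The faces cut the complement of $H$ into $t$ balls. The boundary of each ball consists of four faces, six \textit{rectangles} lying on tubes and four \textit{caps} lying on 0-handles. Let $K$ be the 2-complex formed by all faces, rectangles and caps. The \textit{median} of a rectangle is its middle vertical segment.

The boundary of a face $F$ is called a \textit{corner}. Near each corner, fix positive coordinates $(x,y,z)$, with $z$ in a circle, such that $\Sigma=\{x=0\}$ and $F=\{y=0,\ x\geqslant0\}$, and such that $\partial_z$ is vertical near the vertical sides. Round each ball by cutting off its corners along convex \textit{strips} tangent to $\partial_z$. The handlebody $H$ and the rounded balls are the \textit{pieces} of $M$.

We now define a family of dividing sets on $\Sigma$. On the boundary sphere of a 0-handle, the feet of the tubes and the arcs of corners that join them form a thickened connected graph. Take the boundary of a regular neighborhood of the union of the feet and a spanning tree, and push a finger of this curve into each foot. The resulting simple closed curve meets each foot in one arc and each arc of a corner in at most two points. Label its two sides $+$ and $-$.

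On the side of each tube, join the four points where these curves meet the end circles by a positive double spiral that respects the signs. Choose it so that it meets each vertical segment in at least $4$ and at most $8$ points. This defines a dividing set $\Gamma_0$ on $\Sigma$. For a family $w=(w_e)$ of nonnegative integers indexed by the edges, let $\Gamma_w$ be obtained by adding $w_e$ full turns to the spiral of each edge $e$. Each vertical segment on the side of the tube of $e$ then has $2w_e$ more intersections with $\Gamma_w$ than with $\Gamma_0$. The pair $(H,\Gamma_w)$ is a product.

\begin{definition}
A contact structure $\xi$ is \textit{in position $w$} if the following conditions hold.
\begin{enumerate}[(i)]
\item The surface $\Sigma$ is convex. Its dividing set is $\Gamma_w$, up to an isotopy that preserves the cells of $K$, and it is transverse to the vertical segments.
\item The faces are convex, and each median is Legendrian between its extreme points on the dividing set.
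\item Near each corner, $\xi=\ker\alpha_\varphi$ for some circle-valued function $\varphi(z)$ with positive derivative, and the dividing sets of $\Sigma$ and of the face are the loci where $n_\varphi$ is tangent to these surfaces.
\end{enumerate}
The position is \textit{minimal} if $\sum_e w_e$ is least among all structures in position that are isotopic to $\xi$.
\end{definition}

\begin{lemma}\label{lem_position}
Every contact structure on $M$ is isotopic to one in minimal position. Moreover, if $\Sigma$ is convex for $\xi$ with a dividing set isotopic to $\Gamma_w$, then $\xi$ is isotopic to a structure in position $w$.
\end{lemma}

\begin{proof}
Assume that $\Sigma$ is convex with dividing set $\Gamma_w$. The corners and the relevant parts of the medians form a nonisolating family, so we can make them Legendrian. Each corner meets $\Gamma_w$, so it has negative twisting relative to its face. We can therefore put $\xi$ in the normal form (iii) near the corners and make the faces convex \cite[Section 3]{Ho00}. This proves the second assertion.

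Now take any contact structure. After an isotopy, the 0-handles are Darboux balls whose dividing circles are the curves chosen above. Approximate the cores of the tubes by Legendrian arcs ending on these circles, and identify the tubes with their standard neighborhoods. The dividing set of $\Sigma$ is then obtained from $\Gamma_0$ by adding some number $w_e\in\mathbb Z$ of turns on each tube. Stabilizing the core of $e$ increases $w_e$ by one. Hence we can arrange that all $w_e\geqslant0$. So positions exist, and one of them is minimal.
\end{proof}

Let $\xi$ be tight and in position. The boundary of a rounded ball $B$ is convex, and its dividing set $\Gamma_B$ is connected. On the strips, $\Gamma_B$ is the locus where $n_\varphi$ is tangent to $\partial B$. A rectangle is \textit{long} if its edge $e$ satisfies $w_e>0$, and \textit{short} otherwise.

\begin{lemma}\label{lem_minimal}
Let $\xi$ be tight and in minimal position. Along any attaching arc contained in the median of a long rectangle of $B$, the inner move disconnects $\Gamma_B$.
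\end{lemma}

\begin{proof}
Otherwise, $B$ contains a bypass along this arc, by the right-to-life principle. This bypass is attached to $\Sigma$ from outside $H$. By Lemma~\ref{lem_spiral}(iii), pushing $\Sigma$ across it decreases $w_e$ by one and leaves the other integers unchanged. By Lemma~\ref{lem_position}, this contradicts minimality.
\end{proof}

\subsection{Stacks}

In each face, consider the maximal families of consecutive parallel dividing arcs that join two different vertical sides. Enclose these families in disjoint quadrilaterals. Foliate each quadrilateral by segments that are transverse to the arcs and tangent to $\partial_z$ near the corners. We call these segments vertical too. They are the same for the two balls adjacent to the face.

\begin{definition}
A \textit{stack} of a rounded ball $B$ is an annulus $A\subset\partial B$, fibered by vertical segments, with the following properties. It meets $\Gamma_B$ in a double spiral. It avoids the caps and crosses each rectangle and each face at most once. Its boundary is disjoint from the dividing sets of the faces, and has constant $z$ near the corners.
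\end{definition}

\begin{proposition}\label{prop_stacks}
Let $\xi$ be tight and in minimal position. Each rounded ball $B$ has a bounded number of disjoint stacks, with positive spirals, such that $\Gamma_B$ crosses the strips only a bounded number of times outside these stacks.
\end{proposition}

\begin{proof}
Call \textit{strand} a point where $\Gamma_B$ crosses the median of a long rectangle, and number the strands of each median in order. By Lemma~\ref{lem_minimal}, Lemma~\ref{lem_order} applies to each of these medians. If there is no long rectangle, there is nothing to prove.

\medskip\noindent\textit{Regular steps.}
A \textit{step} is an arc of $\Gamma_B$ between two strands, with no strand in its interior. It is \textit{regular} if it leaves a long rectangle through a vertical side, crosses one face, and enters another long rectangle through a vertical side.

The curve $\Gamma_B$ meets the caps, the short rectangles and the strips along them in a bounded number of arcs. A step that avoids all of these and is not regular enters a face and returns to its initial median from the same side. It then joins two strands whose indices have different parities. By Lemma~\ref{lem_order}, this happens at most twice for each median. So the number of nonregular steps is bounded.

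Two regular steps between the same two medians cross the same face, and the steps lying between them are either parallel to them or nonregular. Consequently, the strands of a median, followed towards a given side, fall into a bounded number of intervals with the following property. Each interval is either a single strand, or is carried by parallel regular steps onto an interval of consecutive strands of another median.

Choose a side of each median and apply this six times. The strands of each median fall into a bounded number of intervals $J$ such that either $J$ has at most $20$ strands, or $J$ has more than $20$ strands and these travel side by side for six regular steps, starting on the chosen side. In the second case, call $J$ \textit{wide}.

\medskip\noindent\textit{A wide interval closes up.}
Let $J$ be a wide interval, and let $\ell_0,\dots,\ell_6$ be the medians that it successively meets. There are at most six medians. Let $j$ be the least index such that $\ell_j=\ell_i$ for some $i<j$. Each strand of $J$ gives two crossings of $\ell_i$ that are consecutive along $\Gamma_B$. By Lemma~\ref{lem_order}, with at most two exceptions, their indices differ by $2$. So the band of parallel arcs crosses $\ell_i$ twice in the same direction. Since $\partial B$ is oriented, the return map preserves the order of the strands. It is therefore a translation of the indices by $2$ or by $-2$.

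In particular, the two intervals in which the band meets $\ell_i$ overlap. If $i>0$, following a common strand one step backwards gives $\ell_{j-1}=\ell_{i-1}$, which contradicts the choice of $j$. Hence $i=0$. Thus the band issued from $J$ returns to $\ell_0$, shifted by two strands, after crossing each other median at most once.

Draw two circles, one near each edge of this band. Each circle runs between the fourth and the fifth arc of the band, counted from that edge, and closes up in the rectangle of $\ell_0$ by crossing $\Gamma_B$ twice. These circles bound a stack $A_J$, which lies in the union of the band and contains all but a bounded number of its arcs.

\medskip\noindent\textit{Choice of the stacks.}
Order the medians. Keep $A_J$ only if the median containing $J$ comes first among the medians that $A_J$ crosses.

The stacks that we keep are disjoint. Indeed, different intervals of one median give different arcs of first return to that median. Suppose that the bands of kept stacks based on medians $\ell<\ell'$ shared a step. The arc of first return to $\ell'$ containing this step avoids $\ell$, so it is contained in the arc of first return to $\ell$. The latter would then cross $\ell'$ twice, which is impossible.

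These stacks also contain all but a bounded number of strands. To see this, let $J'$ be a wide interval whose stack is not kept, and let $\ell$ be the first median that $A_{J'}$ crosses. With a bounded number of exceptions, the strands of $J'$ lie on distinct arcs of first return to $\ell$ contained in $A_{J'}$. With a bounded number of further exceptions, each of these arcs starts in a wide interval $J$ of $\ell$ and lies in $A_J$. This stack crosses the same medians as $A_{J'}$, so it is kept.

Each crossing of a strip along a long rectangle leads directly to a strand or to a cap, and the other strips are crossed a bounded number of times. So there are only boundedly many crossings of strips outside the stacks.

\medskip\noindent\textit{Positivity.}
Each stack contains an attaching arc lying in a median. One of the two moves along this arc undoes a full turn of the spiral, and therefore leaves $\Gamma_B$ connected. By Lemma~\ref{lem_minimal}, it is the outer move. By Lemma~\ref{lem_spiral}(iii), the spiral is positive.
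\end{proof}

\section{From stacks to combings}

\subsection{Types}

Let $\xi$ be tight and in minimal position $w$. Choose stacks in all balls as in Proposition~\ref{prop_stacks}, and draw them on $K$ by undoing the rounding. In a face, we may assume that two boundary arcs of stacks coming from opposite sides cross at most once. Let $V\subset K$ be the union of
\begin{itemize}
\item the parts of the rectangles that are covered by stacks,
\item the parts of the faces that are covered by stacks on both sides.
\end{itemize}
The \textit{free part} of a corner is its intersection with the second of these sets. It lies in the vertical sides, and it is covered by the stacks of both adjacent balls.

\begin{definition}
The \textit{picture} of $\xi$ consists of the stacks, the dividing sets of $\Sigma$ and of the faces outside $V$, and the signs of the regions $R_\pm$ outside $V$. The \textit{type} of $\xi$ consists of its picture, up to isotopies that preserve every cell of $K$, and of the residues of the $w_e$ modulo $2$.
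\end{definition}

\begin{lemma}\label{lem_count}
There are at most $C^t$ types, for a universal constant $C$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop_stacks}, each vertical side has a bounded number of points of the picture. The same holds for the other 1-cells of $K$, by the choice of $\Gamma_0$. In each 2-cell, the picture is a planar diagram with a bounded number of arcs and crossings, and without closed components. So there are boundedly many possibilities for each cell. The complex $K$ has $O(t)$ cells, and the triangulation has at most $6t$ edges.
\end{proof}

\subsection{The type determines the homotopy class}

\begin{lemma}\label{lem_represent}
Let $\xi$ be tight and in position. Let $X$ be a combing of $M$ such that:
\begin{enumerate}[(i)]
\item $X$ fits the dividing sets of $\Sigma$ and of the faces,
\item $X=n_\varphi$ near the corners in $K$, and on the regions cut off by the rounding,
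\item $X$ is standard on every piece.
\end{enumerate}
Then $X$ represents $\xi$.
\end{lemma}

\begin{proof}
There is a combing $X_\xi$ positively transverse to $\xi$ that satisfies (i) and (ii). It satisfies (iii) because $\xi$ is tight. Near the corners in $K$, the field $n_\varphi$ is positively tangent to the dividing sets. Since fitting fields form a star-shaped set, we can deform $X$, keeping (i), (ii) and (iii), until it agrees with $X_\xi$ on $K$. The two combings then agree on the boundary of every piece and outside the pieces. On each piece they are standard, hence homotopic relative to the boundary.
\end{proof}

\begin{proposition}\label{prop_type}
Two tight contact structures in minimal position that have the same type are homotopic as plane fields.
\end{proposition}

\begin{proof}
Let $\xi$ and $\xi'$ be the two structures, in positions $w$ and $w'$. Denote their angle functions near the corners by $\varphi$ and $\varphi'$, and their dividing sets by $\Gamma$ and $\Gamma'$.

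\medskip\noindent\textit{Matching the pictures.}
Move $\xi'$ by an isotopy of $M$ that preserves the cells of $K$, so that the two pictures coincide. We may take this isotopy of the form $(x,y,z)\mapsto(x,y,u_s(z))$ near the corners. Outside the free parts of the corners, $\varphi$ and $\varphi'$ then take each value that is a multiple of $\pi/2$ at the same points. So we can also arrange that $\varphi=\varphi'$ outside the free parts and near their endpoints.

We now have $\Gamma=\Gamma'$ outside $V$, and we may assume this near the boundaries of the stacks as well. In each cell, the arcs of $\Gamma'$ in $V$ are isotopic to arcs transverse to the vertical segments chosen for $\xi$. Perform such an isotopy, away from the corners and from the boundaries of the stacks. From now on, both structures have the same stacks and the same vertical segments. Both have positive double spirals on every stack and on the side of every tube.

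\medskip\noindent\textit{Two combings.}
Choose fields $n$ and $n'$ along $K$ that fit $\Gamma$ and $\Gamma'$, are positively tangent to these curves along them, and equal $n_\varphi$ and $n_{\varphi'}$ near the corners. We can take $n=n'$ outside $V$ and near the boundaries of the stacks. Extend them by $n_\varphi$ and $n_{\varphi'}$ to the regions cut off by the rounding.

These fields fit the dividing sets of all pieces, and they are forward on the stacks and on the sides of the tubes. This is clear away from the strips. On a strip, it holds because $\alpha_\varphi$ is positive on $n_\varphi$ and on the oriented dividing curve, and vanishes on $\partial_z$. The same applies to $\varphi'$.

In each rounded ball, the stacks are the sides of disjoint prisms. Choose these prisms so that $\partial_z$ is vertical near the strips. Proposition~\ref{prop_prism} applies to each rounded ball with these prisms, because its dividing set is connected and meets each boundary circle of a stack twice. It also applies to $H$ with its tubes. So $n$ and $n'$ extend to combings $X$ and $X'$ of $M$ that are standard on every piece. By Lemma~\ref{lem_represent}, they represent $\xi$ and $\xi'$.

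Let $U$ be the union of the tubes, the prisms of the balls, and the parts of the cut-off regions that lie along the stacks. The vertical directions agree where these sets meet, so they define a continuous line field $Y$ on $U$. By construction, $X$ and $X'$ are nowhere tangent to $Y$, and they coincide on the closure of $M\setminus U$.

\medskip\noindent\textit{Parity.}
Choose a Riemannian metric, and let $r$ be the field of rotations of Lemma~\ref{lem_quat}. It is the identity on the 0-handles. Consider a vertical side of a face, lying on the tube of an edge $e$. Along it, $X=n_\varphi$ and $X'=n_{\varphi'}$. The functions $\varphi$ and $\varphi'$ agree at both ends, and this side meets the dividing set of $\Sigma$ once for each half turn of the angle function. The numbers of intersections with $\Gamma$ and $\Gamma'$ differ by $2(w'_e-w_e)$. Hence $r$ makes $\pm(w_e'-w_e)$ full turns about $Y$ along this side. This number is even, so the lift of $r$ that starts at the quaternion $1$ also ends at $1$.

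Every loop in $M$ is homotopic to a loop made of vertical sides and of arcs in the 0-handles. So $r$ lifts to the unit quaternions along every loop, and hence on $M$. By Lemma~\ref{lem_quat}, $X$ and $X'$ are homotopic.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main} and of its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Lemma~\ref{lem_position}, every tight contact structure is isotopic to one in minimal position. By Proposition~\ref{prop_type}, the type of this position determines the homotopy class. Conclude with Lemma~\ref{lem_count}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_fol}]
Apart from the product foliation of $S^2\times S^1$, which has two coorientations, every smooth cooriented foliation without Reeb components is a $C^0$-limit of tight contact structures \cite{Co,Bo}. Sufficiently close plane fields are homotopic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_hyp}]
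By a theorem of J{\o}rgensen and Thurston, such a manifold has a triangulation with at most $k_\varepsilon\,\mathrm{vol}(M)$ tetrahedra, where $k_\varepsilon$ depends only on $\varepsilon$; see \cite{KR}. Take $C_\varepsilon=C^{k_\varepsilon}$.
\end{proof}

\section{Variation of the Gompf invariant under stabilizations}

We recall the following facts from \cite{Go}. Attaching 2-handles to the 4-ball along a Legendrian link, with framings $tb-1$, gives a Stein domain $W$. Its first Chern class evaluates on the handles as the vector $\rho$ of rotation numbers. If the linking matrix $Q$ is unimodular, then $\partial W$ is an integral homology sphere. The induced contact structure is tight, and its Gompf invariant is
\begin{equation}\label{eq_theta}
\theta=\rho^{T}Q^{-1}\rho-2\chi(W)-3\sigma(W).
\end{equation}
The number $\theta$ depends only on the homotopy class of the plane field, and it is preserved by orientation-preserving diffeomorphisms. Varying the stabilizations of a fixed link is the method of P.~Lisca and G.~Mati\'c \cite{LM}. We apply it to a linking matrix whose inverse has exponentially large entries.

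\begin{proof}[Proof of Theorem~\ref{thm_lower}]
Take a Legendrian chain with successive components $\beta_1,\gamma_1,\dots,\beta_n,\gamma_n$, drawn by repeating a fixed front pattern, such that
$$lk(\gamma_i,\beta_i)=1,\qquad lk(\gamma_i,\beta_{i+1})=-2,$$
and such that all other linking numbers vanish. Stabilize each component until its rotation number is zero, so that its Thurston--Bennequin invariant is odd. A connected sum with the right-handed trefoil with $tb=1$ raises $tb$ by $2$, and a pair of opposite stabilizations lowers it by $2$. Neither operation changes the rotation number. After a bounded number of such operations, each component has $tb=3$ and rotation number $0$.

Stabilize each component twice more. It now has $tb=1$, and its rotation number can be chosen freely in $\{-2,0,2\}$. All these choices give the same smooth link, with all surgery framings equal to $0$. Let $M_n$ be the surgered manifold. The link has a diagram with $O(n)$ crossings, in which each framing differs from the blackboard framing by a bounded amount. So $M_n$ has a triangulation with $O(n)$ tetrahedra \cite{Ch}.

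Let $L$ be the $n\times n$ matrix with entries $lk(\gamma_i,\beta_j)$. It is upper triangular with diagonal entries $1$, and $(L^{-1})_{ij}=2^{j-i}$ for $j\geqslant i$. In the basis $(\gamma_1,\dots,\gamma_n,\beta_1,\dots,\beta_n)$,
$$
Q=\begin{pmatrix}0&L\\ L^{T}&0\end{pmatrix},\qquad
Q^{-1}=\begin{pmatrix}0&(L^{-1})^{T}\\ L^{-1}&0\end{pmatrix}.
$$
Thus $M_n$ is an integral homology sphere, $\sigma(W)=0$ and $\chi(W)=2n+1$.

Write $k=\sum_{j=1}^n2^{j-1}\varepsilon_j$ with $\varepsilon_j\in\{0,1\}$. Give $\gamma_j$ the rotation number $2\varepsilon_j$, give $\beta_1$ the rotation number $2$, and give the other $\beta_i$ the rotation number $0$. Then
$$
\rho^TQ^{-1}\rho=2\cdot2\cdot\sum_{j=1}^n(L^{-1})_{1j}\,2\varepsilon_j=8k.
$$
By \eqref{eq_theta}, the corresponding Stein fillable structure has $\theta=8k-4n-2$. These $2^n$ values are distinct, so the structures lie in distinct homotopy classes.
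\end{proof}

\end{document}
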